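\documentclass[envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Al}[1]{Alice$_{#1}$}

\title{Strong Secrecy Capacity of Multiple Access Channels with Limited Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Wiese and Boche found strongly secret achievable rate regions for the wiretap multiple-access channel in two settings: with a common message and limited common randomness, and with conferencing encoders. We enlarge both regions and prove converses. Unlike the original regions, the new ones yield the capacity regions after regularization; a positive common message rate without any common randomness is the only case left out. If the legitimate receiver is less noisy than the eavesdropper and the eavesdropper's channel has product form, we determine both capacity regions in single-letter form, for every amount of common randomness and all conferencing capacities. In general, secrecy makes interaction necessary: we exhibit one finite channel whose capacity region is not attained with any bounded number of conferencing iterations. Finally, we give a channel which needs conferencing for any secret transmission, and two memoryless channels of zero secrecy capacity whose joint use has positive secrecy capacity.
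\end{abstract}

\section*{Contents}

\noindent\textbf{\ref{s:intro} Introduction\hfill\pageref{s:intro}}\\
\textbf{\ref{s:model} The Wiretap Multiple-Access Channel\hfill\pageref{s:model}}\\
\textbf{\ref{s:thms} Coding Theorems\hfill\pageref{s:thms}}\\
\textbf{\ref{s:pcomm} Proof of Theorem \ref{t:comm}\hfill\pageref{s:pcomm}}\\
\textbf{\ref{s:pconf} Proof of Theorem \ref{t:conf}\hfill\pageref{s:pconf}}\\
\textbf{\ref{s:psl} Proof of Theorems \ref{t:slcomm} and \ref{t:slconf}\hfill\pageref{s:psl}}\\
\textbf{\ref{s:piter} Proof of Theorem \ref{t:iter}\hfill\pageref{s:piter}}\\
\textbf{\ref{s:disc} Discussion\hfill\pageref{s:disc}}\\
\textbf{\ref{s:app} Proof of Lemma \ref{l:coll}\hfill\pageref{s:app}}

\section{Introduction}\label{s:intro}

The secrecy capacity of a channel with one sender was determined by Wyner \cite{Wy} and by Csisz\'ar and K\"orner \cite{CK}. Cooperation between two senders is equally well understood as long as there is no eavesdropper. Slepian and Wolf \cite{SW} found the capacity region of the Multiple-Access Channel (MAC) with a common message. Willems \cite{Wi} reduced the MAC with conferencing encoders to this case: it is optimal for the encoders to exchange parts of their messages once, and further iterations are useless.

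Wiese and Boche \cite{WB} combined the two subjects under the strong secrecy criterion. Their first theorem gives an achievable region when the senders \Al1\ and \Al2\ have a common message and a limited amount of common randomness. Their second theorem treats conferencing, where a single exchange produces both of these resources. They prove no converse. They point out that two conclusions suggested by their regions therefore remain open: that a secret common message requires common randomness, and that conferencing can be necessary for secret transmission.

For encoders which do not cooperate, inner bounds are given in \cite{TY,EU,YA,XWC}, among other places. For conferencing encoders, Xu, Ding and Dai \cite{XDD} and Awan, Zaidi and Vandendorpe \cite{AZV} give inner and outer bounds which do not meet in general. Their inner bounds also rest on Willems' single exchange. Common randomness has been used to send correlated noise over Gaussian channels \cite{LZK,LC}. ZivariFard and Wang \cite{ZW} give a regularized formula for encoders with unlimited entanglement. Our results concern the discrete models of \cite{WB} with limited resources.

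First, we add a layer to the code which the legitimate receiver Bob does not decode. With common randomness it is correlated noise. With conferencing it is an interactive protocol run on the codewords. The resulting regions contain those of \cite{WB}, and their regularizations are the capacity regions (Theorems \ref{t:comm} and \ref{t:conf}). Neither region of \cite{WB} has this property.

Second, we remove the regularization for a class of channels (Theorems \ref{t:slcomm} and \ref{t:slconf}). The class contains all degraded channels in which the eavesdropper Eve taps the two senders separately. The formulas have bounded auxiliary alphabets and hold for every amount of cooperation.

Third, Willems' reduction fails under secrecy. There is a fixed channel, with input alphabets of sizes 24 and 8, for which no bounded number of iterations attains the capacity region (Theorem \ref{t:iter}). Unbounded interaction is known to help in function computation \cite{MI,BGPW}, where the inputs are prescribed. In channel coding the encoders choose their inputs, and the main work is to show that this freedom does not let them avoid the interaction. The protocol behind our example is the four-point bi-martingale of Aumann and Hart \cite{AH}.

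Finally, we settle the two open points of \cite{WB} (Theorem \ref{t:zero}). The example proposed there turns out to have positive secrecy capacity without conferencing, but another channel does need it. That channel also shows superactivation, which is known for quantum channels \cite{SY,ZhW} and for arbitrarily varying wiretap channels \cite{BS}, but is impossible for classical memoryless channels with one sender.

We do not obtain a single-letter formula for arbitrary channels. Also, our general converse does not cover a positive common message rate when there is no common randomness at all. The single-letter converse does cover this case.

\subsubsection{Organization of the paper:} Section \ref{s:model} defines the coding problems and Section \ref{s:thms} states the coding theorems. Their proofs fill Sections \ref{s:pcomm}--\ref{s:piter}. Section \ref{s:disc} treats zero capacity and the hypotheses of the single-letter theorems.

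\subsubsection{Notation:} All alphabets are finite and logarithms have base 2. We write $[K]=\{1,\ldots,K\}$, $[x]_+=\max\{x,0\}$, $I(X\wedge Y)$ for mutual information and $\lVert\cdot\rVert$ for the $\ell_1$ distance. For $\nu\in\{1,2\}$ let $\bar\nu=3-\nu$. For $A\subset\{1,2\}$ we write $V_A=(V_\nu)_{\nu\in A}$ for random variables and $R_A=\sum_{\nu\in A}R_\nu$ for rates.

\section{The Wiretap Multiple-Access Channel}\label{s:model}

A wiretap MAC is a stochastic matrix $W(t,z\vert x,y)$, used memorylessly. \Al1\ chooses $x\in\X$, \Al2\ chooses $y\in\Y$, Bob receives $t$ and Eve receives $z$. Eve's marginal channel is $W_e$.

\subsection{With Common Message}

The messages $M_0,M_1,M_2$ are independent and uniform on $[K_0],[K_1],[K_2]$, and $M$ denotes the triple. A code of blocklength $n$ draws a random variable $J$ given $M_0$, subject to $H(J\vert M_0)\leq nH_C$. Then \Al1\ draws $X^n$ given $(M_0,M_1,J)$, and \Al2\ independently draws $Y^n$ given $(M_0,M_2,J)$. Bob applies a decoder $\varphi$ to $T^n$.

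\begin{definition}
A triple $(R_0,R_1,R_2)$ of nonnegative numbers is achievable if for every $\eps>0$ and all large $n$ there is a code with $\log K_\nu\geq n(R_\nu-\eps)$ for every $\nu$ and
\begin{equation}\label{e:good}
\PP[\varphi(T^n)\neq M]\leq\eps,\qquad I(M\wedge Z^n)\leq\eps.
\end{equation}
The capacity region $\C(H_C)$ is the set of achievable triples.
\end{definition}

\subsection{With Conferencing Encoders}

Here $M=(M_1,M_2)$, and there is no common randomness. In the $i$-th iteration of a conference, \Al\nu\ sends an element of a set $\mathcal J_{\nu,i}$, where $\sum_i\log\lvert\mathcal J_{\nu,i}\rvert\leq nC_\nu$. Eve does not hear the conference. Each contribution is drawn given the sender's message and all earlier iterations. Each codeword is drawn given the sender's message and the whole transcript $J$. Private random variables kept during the conference add nothing, since they can be redrawn from their conditional distribution at every step.

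Achievability is defined as above. We write $\C(C_1,C_2)$ for the capacity region, and $\C_k(C_1,C_2)$ for the region achievable with at most $k$ iterations.

List the contributions in order of time, with \Al1\ first in each iteration, and let $J^{t}$ consist of the first $t$ of them. The joint distribution is a function of $(m_1,x^n,j)$ times a function of $(m_2,y^n,j)$. Hence $(M_1,X^n)$ and $(M_2,Y^n)$ are independent given $J$. In the same way,
\begin{equation}\label{e:step}
I(J^tM_\nu\wedge M_{\bar\nu}\vert J^{t-1})=0\quad\text{if the $t$-th contribution is due to \Al\nu.}
\end{equation}
With the chain rule this gives
\begin{equation}\label{e:budget}
I(M_\nu\wedge J)\leq nC_\nu,\qquad \sum_\nu I(M_\nu\wedge J)+H(J\vert M)=H(J)\leq n(C_1+C_2).
\end{equation}

\section{Coding Theorems}\label{s:thms}

\subsection{For the Wiretap MAC with Common Message}

Let $\Pi_0$ be the set of distributions of the form
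\[
p=P_{QU}\,P_{V_1\vert QU}\,P_{V_2\vert QU}\,P_{S\vert QU}\,P_{X\vert QUV_1S}\,P_{Y\vert QUV_2S}\,W.
\]
For $H\geq0$, let $\R(p,H)$ consist of the nonnegative triples $(R_0,R_1,R_2)$ for which there are $L_0,L_1,L_2\geq0$ such that, for all $A\subset\{1,2\}$,
\begin{align}
L_0+I(S\wedge Z\vert QUV_1V_2)&\leq H,\label{e:1}\\
L_0+L_A&\geq I(UV_A\wedge Z\vert Q),\label{e:2}\\
R_A+L_A&\leq I(V_A\wedge T\vert QUV_{A^c}),\label{e:3}\\
\textstyle\sum_{\nu=0}^2(R_\nu+L_\nu)&\leq I(UV_1V_2\wedge T\vert Q).\label{e:4}
\end{align}
Set $\R(W,H)=\bigcup_{p\in\Pi_0}\R(p,H)$. The time-sharing variable $Q$ makes this set convex.

\begin{theorem}\label{t:comm}
For every $H_C\geq0$ one has $\R(W,H_C)\subset\C(H_C)$. If $H_C>0$, then
\[
\C(H_C)=closure\Bigl(\bigcup_{n\geq1}\tfrac1n\,\R(W^{\otimes n},nH_C)\Bigr).
\]
If $H_C=0$, the two sides contain the same triples with $R_0=0$.
\end{theorem}

\begin{remark}
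The closure of $\R(W,H_C)$ contains the region of \cite{WB}. That region is assembled in \cite[Sections 4.1 and 4.5]{WB} from sets of the form \eqref{e:3}--\eqref{e:4} with constant $Q,S$ and $L_0\leq H_C$. There $(L_0,L_1,L_2)$ is a convex combination of the vectors
\begin{gather*}
\bigl(I(U\wedge Z),\,I(V_1\wedge Z\vert U),\,I(V_2\wedge Z\vert UV_1)\bigr),\\
\bigl(I(UV_1\wedge Z),\,0,\,I(V_2\wedge Z\vert UV_1)\bigr),\qquad\bigl(I(UV_1V_2\wedge Z),\,0,\,0\bigr)
\end{gather*}
and their mirror images. All of these satisfy \eqref{e:2}.
\end{remark}

\begin{remark}\label{r:factor2}
For every $H_C>0$ the region of \cite{WB} can miss the capacity by a factor of two, even after regularization. Let $\theta=\min\{H_C,1\}$ and let the inputs be bits. With probability $\theta$ let $T=X\oplus Y$ and $Z=X$, and otherwise erase both outputs. Independent uniform bits $V_1,S$ with $X=V_1\oplus S$ and $Y=S$ achieve $R_1=\theta$.

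Now apply \cite{WB} to $W^{\otimes n}$, and let $E$ be the set of unerased positions. All four cases of that theorem impose the bounds
\begin{align*}
R_1&\leq I(V_1\wedge T^n\vert V_2U)\leq H(X_E\vert E),\\
R_1&\leq I(V_1V_2\wedge T^n)-I(V_1V_2\wedge Z^n)\leq\theta n-H(X_E\vert E).
\end{align*}
The last step holds because $X^n$ and $Y^n$ are independent given $V_1V_2$ in \cite{WB}, so that $H(T^n\vert V_1V_2)\geq H(Z^n\vert V_1V_2)$. Thus $R_1\leq\theta n/2$.
\end{remark}

We call Bob \emph{less noisy} if $I(V\wedge T)\geq I(V\wedge Z)$ for every Markov chain $V-(X,Y)-(T,Z)$. This holds for degraded channels. We say that $W_e$ has \emph{product form} if $W_e(z\vert x,y)=f(x,z)g(y,z)$ for nonnegative functions $f,g$. Examples are arbitrary separate taps on $X$ and on $Y$, and erasure channels with input $(X,Y)$.

Let $\Pi_*$ consist of the distributions $P_{QU}P_{X\vert QU}P_{Y\vert QU}W$ where $Q$ takes at most 9 and $U$ at most $\lvert\X\rvert\lvert\Y\rvert+6$ values. For these define
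\begin{align*}
a_0&=I(XY\wedge T\vert Q),& e_0&=I(U\wedge Z\vert Q),\\
a_1&=I(X\wedge T\vert YUQ),& e_1&=I(UX\wedge Z\vert Q),\\
a_2&=I(Y\wedge T\vert XUQ),& e_2&=I(UY\wedge Z\vert Q),\\
a_{12}&=I(XY\wedge T\vert UQ),& e_{12}&=I(XY\wedge Z\vert Q).
\end{align*}

\begin{theorem}\label{t:slcomm}
Let Bob be less noisy and let $W_e$ have product form. For every $H_C\geq0$, the region $\C(H_C)$ is the union, over all $p\in\Pi_*$ with $e_0\leq H_C$, of the sets of nonnegative triples satisfying
\begin{align*}
R_\nu&\leq a_\nu-[e_\nu-H_C]_+\qquad(\nu=1,2),\\
R_1+R_2&\leq a_{12}-[e_{12}-H_C]_+,\\
R_0+R_1+R_2&\leq a_0-e_{12}.
\end{align*}
\end{theorem}

Neither hypothesis can be dropped, see Subsection \ref{ss:hyp}.

\subsection{For the Wiretap MAC with Conferencing Encoders}

Define $\Pi\supset\Pi_0$ like $\Pi_0$, except that $S=(S_1,\ldots,S_r)$ may now be the transcript of a protocol of any finite length $r$. This means that $S_t$ is drawn given $(Q,U,V_{\nu(t)},S^{t-1})$, where $\nu(t)=1$ for odd $t$ and $\nu(t)=2$ for even $t$. We define $\R(p,H)$ by \eqref{e:1}--\eqref{e:4} as before.

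Let $\R(W,C_1,C_2)$ consist of the pairs $(R_1,R_2)$ for which there are $p\in\Pi$, $R_\nu'\in[0,R_\nu]$ and $H_\nu\geq0$ with
\begin{gather}
(R_\nu-R'_\nu)+H_\nu+I(V_\nu\wedge S\vert QU)\leq C_\nu\qquad(\nu=1,2),\label{e:5}\\
(R_1+R_2-R_1'-R_2',\,R_1',\,R_2')\in\R(p,H_1+H_2).\label{e:6}
\end{gather}

\begin{theorem}\label{t:conf}
For all $C_1,C_2\geq0$,
\[
\C(C_1,C_2)=closure\Bigl(\bigcup_{n\geq1}\tfrac1n\,\R(W^{\otimes n},nC_1,nC_2)\Bigr).
\]
Pairs obtained with constant $S$ are achievable with one iteration.
\end{theorem}

For $n=1$ and constant $S$, conditions \eqref{e:5}--\eqref{e:6} express the reduction used in \cite[Section 5]{WB}. So the conferencing region of \cite{WB} is contained in ours, and also in $\C_1(C_1,C_2)$.

\begin{theorem}\label{t:slconf}
Let Bob be less noisy and let $W_e$ have product form. For all $C_1,C_2\geq0$ one has $\C(C_1,C_2)=\C_1(C_1,C_2)$. This region is the union, over all $p\in\Pi_*$ with $e_0\leq C_1+C_2$, of the sets of nonnegative pairs satisfying
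\begin{align*}
R_\nu&\leq a_\nu+C_\nu-[e_\nu-C_{\bar\nu}]_+\qquad(\nu=1,2),\\
R_1+R_2&\leq\min\{a_{12}+C_1+C_2,\,a_0\}-e_{12}.
\end{align*}
\end{theorem}

\begin{theorem}\label{t:iter}
There is a wiretap MAC with $\lvert\X\rvert=24$ and $\lvert\Y\rvert=8$ such that $(\log 6,1)\in\C(1,1)$, whereas for every finite $k$
\[
\sup\{R_1+R_2:(R_1,R_2)\in\C_k(1,1)\}<\log12.
\]
\end{theorem}

\begin{remark}
Thus no improvement of the common message theorem, combined with a single exchange, can give the conferencing capacity region. Passing to $W^{\otimes m}$ with $C_1=C_2=m$ multiplies the gap in Theorem \ref{t:iter} by $m$.
\end{remark}

\section{Proof of Theorem \ref{t:comm}}\label{s:pcomm}

We will repeatedly use \emph{scaling}. If the encoders send fixed symbols during a fraction $1-\lambda$ of the time, then all rates and all required resources are multiplied by $\lambda$. This applies to codes and, through $Q$, to the regions $\R$.

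\subsection{Coding}

The next lemma does not restrict the way in which the outputs arise from the auxiliary variables. This will be needed in Section \ref{s:pconf}.

\begin{lemma}\label{l:code}
Let $p$ be a distribution of $(Q,U,V_1,V_2,S,T,Z)$ under which $V_1,V_2,S$ are independent given $(Q,U)$. Let $(R_0,R_1,R_2)\in\R(p,H)$ and $\eta>0$. For large $n$ there is a random codebook with the following properties.
\begin{enumerate}
\item $M_\nu$ is a bit string whose length lies between $n(R_\nu-\eta)$ and $nR_\nu$. The encoders share a uniform bit string $J$ of length at most $n(H+\eta)$, which is empty if $H=0$.
\item The codebook fixes $Q^n$ and assigns $(U^n,S^n)$ to $(M_0,J)$. \Al\nu\ generates $V_\nu^n$ from $M_0,J,M_\nu$ and private randomness.
\item Let $(T^n,Z^n)$ be generated memorylessly through $p_{TZ\vert QUV_1V_2S}$. On average over the codebook, the sequences are i.i.d.\ according to $p$, and the error probability and the leakage $I(M\wedge Z^n)$ are exponentially small.
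\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that some rate is positive. Put $V_3=S$ and $L_3=I(S\wedge Z\vert QUV_1V_2)$. By conditional independence, $I(S\wedge Z\vert QUV_A)\leq L_3$ for $A\subset\{1,2\}$. Hence \eqref{e:2} holds for all $A\subset\{1,2,3\}$.

\emph{Making the inequalities strict.} Suppose that \eqref{e:3} is an equality for a nonempty $A$ with $R_A=0$. Then the encoders in $A$ draw $V_\nu^n$ memorylessly from $P_{V_\nu\vert QU}$ without a codebook, and we delete $V_A$ and the corresponding $L_\nu$ from the system. Subtracting the equality from the larger constraints and using the chain rule shows that \eqref{e:3} and \eqref{e:4} hold for the remaining variables. The remaining instances of \eqref{e:2} are unchanged. After at most two deletions, every constraint \eqref{e:3} with nonempty $A$ is strict or involves a positive rate, and \eqref{e:4} involves a positive rate.

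Decrease the positive rates slightly, so that all these constraints become strict. Then slightly increase those of $L_1,L_2$ which remain. If $H>0$, increase $L_0$ and $L_3$ as well. Now \eqref{e:2} is strict unless $H=0$ and $A\subset\{3\}$, and in that case its right-hand side vanishes. Below, deleted indices are omitted.

\emph{The codebook.} Let $l_a$ range over the bit strings of length $\lceil nL_a\rceil$. Draw $q^n$ i.i.d.\ from $P_Q$ and the words $u^n(m_0,l_0)$ independently through $P_{U\vert Q}$. Given $q^n$ and $u^n(m_0,l_0)$, draw independent words $v_\nu^n(m_0,l_0,m_\nu,l_\nu)$ and $s^n(m_0,l_0,l_3)$ through $P_{V_\nu\vert QU}$ and $P_{S\vert QU}$. The indices $l_a$ are chosen uniformly. The pair $J=(l_0,l_3)$ is common, and $l_\nu$ is private to \Al\nu.

Bob decodes $(m_0,l_0,m_1,l_1,m_2,l_2)$ by joint typicality and treats $S$ as noise. This is the standard code for the MAC with common message \cite{SW,EK}. Since \eqref{e:3} and \eqref{e:4} are strict, its expected error probability is exponentially small.

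\emph{Secrecy.} We use the Jensen argument from resolvability theory \cite{Ha,HK}. Let $P_m$ be the distribution of $Z^n$ given the codebook and the message $m$. It is the average of the output distributions over all $l=(l_0,\ldots,l_3)$. The leakage is at most the average over $m$ of
\[
D\bigl(P_m\,\Vert\,p^{\otimes n}_{Z\vert Q}(\cdot\vert q^n)\bigr).
\]
Its expectation is $\EE\log\bigl(P_m(Z^n)/p^{\otimes n}_{Z\vert Q}(Z^n\vert q^n)\bigr)$, where by symmetry $Z^n$ is produced by a fixed index $l$. Condition on $q^n$, on the words with index $l$ and on $Z^n$, and move the expectation over all other words inside the logarithm.

An index $l'$ with $l_0'\neq l_0$ contributes the ratio 1. An index with $l_0'=l_0$ which agrees with $l$ exactly on $A\subset\{1,2,3\}$ contributes $2^{\iota_A}$, where
\[
\iota_A=\sum_{i=1}^n\log\frac{p(Z_i\vert q_i,u_i,v_{A,i})}{p(Z_i\vert q_i)}.
\]
The fraction of such indices is at most $2^{-n(L_0+L_A)}$. If $I_A:=I(UV_A\wedge Z\vert Q)$ vanishes, this ratio is also 1. For $0<\rho\leq1$ the expected leakage is therefore at most
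\[
\EE\log\Bigl(1+\sum_{A:I_A>0}2^{\iota_A-n(L_0+L_A)}\Bigr)\leq\frac1{\rho\ln2}\sum_{A:I_A>0}2^{-n\rho(L_0+L_A-I_A-O(\rho))}.
\]
This is exponentially small for small fixed $\rho$.\qed
\end{proof}

For $p\in\Pi_0$ the Alices can produce $X^n$ and $Y^n$ locally through $P_{X\vert QUV_1S}$ and $P_{Y\vert QUV_2S}$. Choose a codebook for which the sum of error and leakage is at most its mean. If $H_C>0$, scaling removes the excess $\eta$ in the common randomness. Thus $\R(W,H_C)\subset\C(H_C)$. The same argument for $W^{\otimes n}$ gives the direct part of the regularized formula.

\subsection{Converse}\label{ss:conv}

Take a code satisfying \eqref{e:good}. By Fano's inequality, $\phi:=H(M\vert T^n)$ satisfies $\phi/n\to0$ as $\eps\to0$ and $n\to\infty$. Put $r_\nu=[\log K_\nu-\phi-\eps]_+$, and assume that some $r_\nu$ is positive.

If $H_C>0$, take $Q$ constant, $U=M_0$, $V_\nu=M_\nu$, $S=J$ and $(L_0,L_1,L_2)=(\eps,0,0)$. Then \eqref{e:2} follows from secrecy. The definition of $\phi$ gives \eqref{e:3} and \eqref{e:4} for the rates $r_\nu$. Finally, $I(J\wedge Z^n\vert M)\leq H(J\vert M_0)\leq nH_C$. So $(r_0,r_1,r_2)\in\R(W^{\otimes n},nH_C+\eps)$, and scaling removes the $\eps$.

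If $H_C=0$, then $J$ is a function of $M_0$. Take $Q=M_0$, constant $U,S$, and $L_0=0$. For $\nu=1,2$ take $V_\nu=M_\nu$ and $L_\nu=\eps$ if $r_\nu>0$, and otherwise a constant $V_\nu$ and $L_\nu=0$. The same checks give $(0,r_1,r_2)\in\R(W^{\otimes n},0)$. This proves Theorem \ref{t:comm}.

\section{Proof of Theorem \ref{t:conf}}\label{s:pconf}

\subsection{Coding}

We simulate the protocol $S$ at its information cost, as in interactive channel simulation \cite{YGA}. We then treat the random seed of the simulation as the undecoded layer in Lemma \ref{l:code}. The tool is the strong functional representation lemma of Li and El Gamal \cite{LE}.

\begin{lemma}[\cite{LE}]\label{l:sfrl}
For finite random variables $V,S$ there is a finite random variable $\omega$, independent of $V$, such that $S$ is a function of $(V,\omega)$ and
$H(S\vert\omega)\leq I(V\wedge S)+\log(I(V\wedge S)+1)+4$.
\end{lemma}

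Fix $p\in\Pi$ and numbers satisfying \eqref{e:5}--\eqref{e:6}. Let $c_t=I(V_{\nu(t)}\wedge S_t\vert QUS^{t-1})$. As in \eqref{e:step}, a step of one encoder gives no information on the other's variable. Hence
\[
\sum_{t:\nu(t)=\nu}c_t=I(V_\nu\wedge S\vert QU).
\]
Consider $m$ independent copies of $p$, written in boldface, and put $\mathbf P_t=(\mathbf Q,\mathbf U,\mathbf S_1,\ldots,\mathbf S_{t-1})$. For each $t$ and each value of $\mathbf P_t$, apply Lemma \ref{l:sfrl} to the conditional distribution of $(\mathbf V_{\nu(t)},\mathbf S_t)$. Let $\Omega$ collect all the resulting seeds, drawn independently of each other and of $(\mathbf Q,\mathbf U,\mathbf V_1,\mathbf V_2)$.

Computing $\mathbf S_1,\mathbf S_2,\ldots$ in turn from these seeds reproduces $p^{\otimes m}$. Each $\mathbf S_t$ is a function of $(\mathbf P_t,\mathbf V_{\nu(t)},\Omega)$, and Jensen's inequality gives
\begin{equation}\label{e:cost}
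H(\mathbf S_t\vert\mathbf P_t\Omega)\leq mc_t+\log(mc_t+1)+4.
\end{equation}
If $c_t=0$, we take $\mathbf S_t$ itself as the seed, so that the left-hand side is zero. The outputs depend on $\Omega$ only through $\mathbf S$, so
\[
I(\Omega\wedge\mathbf Z\vert\mathbf Q\mathbf U\mathbf V_1\mathbf V_2)\leq m\,I(S\wedge Z\vert QUV_1V_2).
\]
Therefore Lemma \ref{l:code} applies to $(\mathbf Q,\mathbf U,\mathbf V_1,\mathbf V_2,\Omega,\mathbf T,\mathbf Z)$, with $m$ times the triple in \eqref{e:6} and with $H=m(H_1+H_2)$. We use it on $n$ blocks of length $m$.

In the first iteration, \Al\nu\ sends a part of her message of rate about $R_\nu-R_\nu'$ and random bits at rate about $H_\nu$. These form the common message and the common index of Lemma \ref{l:code}. Rounding excesses are assigned to an encoder with $C_\nu>0$; if there is none, nothing has to be sent. Both Alices now know $\mathbf U^n$ and $\Omega^n$. In the following iterations, \Al{\nu(t)}\ computes $\mathbf S_t^n$ and sends its index in the conditionally typical set given $(\mathbf P_t^n,\Omega^n)$. She sends nothing if $c_t=0$. At the end, both generate their channel inputs locally.

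Averaged over the codebook, all sequences are i.i.d., so an atypical sequence occurs with exponentially small probability. Fix a codebook for which this probability $\delta_n$, the error and the leakage are all exponentially small. Failures of the conference increase the error by at most $\delta_n$. By Fano's inequality they increase the leakage by at most $O(n\delta_n+\sqrt{\delta_n})$.

By \eqref{e:5} and \eqref{e:cost}, the conferencing rate of \Al\nu\ exceeds $C_\nu$ by an arbitrarily small amount if $m$ is large. It is zero if $C_\nu=0$. Scaling removes the excess. For constant $S$ only the first iteration is used. Applying all this to powers of $W$ proves the direct part.

\subsection{Converse}

If $C_1=C_2=0$, the claim follows from Theorem \ref{t:comm}. Otherwise assume $C_1>0$, and define $r_1,r_2$ as in Subsection \ref{ss:conv}. Take constant $Q,U$, and $V_\nu=M_\nu$, $S=J$, $(L_0,L_1,L_2)=(\eps,0,0)$. Put $R_\nu'=r_\nu$ and
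\[
H_1=nC_1+\eps-I(M_1\wedge J),\qquad H_2=nC_2-I(M_2\wedge J).
\]
By \eqref{e:budget}, these are nonnegative and $H_1+H_2\geq\eps+H(J\vert M)$, which gives \eqref{e:1}. The other constraints hold as before. So $(r_1,r_2)\in\R(W^{\otimes n},nC_1+\eps,nC_2)$, and scaling completes the proof.

\section{Proof of Theorems \ref{t:slcomm} and \ref{t:slconf}}\label{s:psl}

If $W_e$ has product form, independent inputs remain independent given Eve's output. For $p\in\Pi_*$ we therefore have
\begin{equation}\label{e:mod}
e_1+e_2=e_0+e_{12},\qquad e_0\leq e_\nu\leq e_{12},\qquad a_\nu\leq a_{12}\leq a_1+a_2.
\end{equation}
Write $\R_*(p,H)$ for the set in Theorem \ref{t:slcomm} with $H$ in place of $H_C$. It is understood to be empty if $e_0>H$.

\subsection{Coding}

\subsubsection{With common message:} Let $(R_0,R_1,R_2)\in\R_*(p,H)$. Take $V_1=X$, $V_2=Y$, constant $S$ and $L_0=\min\{H,e_{12}\}$. We choose
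\[
0\leq L_\nu\leq\min\{e_\nu-e_0,\,a_\nu-R_\nu\}\quad\text{with}\quad L_1+L_2=e_{12}-L_0.
\]
This is trivially possible if $H\geq e_{12}$. Otherwise we need the two minima to add up to at least $e_{12}-H$. There are four possible sums. By \eqref{e:mod}, they are at least $e_{12}-H$ because of $e_0\leq H$, the bound on $R_1$, the bound on $R_2$ and the bound on $R_1+R_2$, respectively.

Now $L_0+L_\nu=e_{12}-L_{\bar\nu}\geq e_\nu$, and the rest of \eqref{e:1}--\eqref{e:4} is immediate. Hence $\R_*(p,H)\subset\R(p,H)$.

\subsubsection{With conferencing:} Let $(R_1,R_2)$ satisfy the bounds of Theorem \ref{t:slconf}. The numbers $R_\nu'=[R_\nu-C_\nu]_+$ satisfy
\[
R'_\nu\leq\min\{R_\nu,a_\nu\},\qquad R_1'+R_2'\leq a_{12}.
\]
Increase them until they are maximal subject to these constraints. Put $H_\nu=C_\nu-(R_\nu-R_\nu')\geq0$ and $H=H_1+H_2$. The sum rate bound gives
\begin{equation}\label{e:sum}
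R_1'+R_2'\leq a_{12}-e_{12}+H.
\end{equation}
To see that the triple in \eqref{e:6} lies in $\R_*(p,H)$, it remains to check $e_0\leq H$ and $R_\nu'\leq a_\nu-e_\nu+H$. By maximality and \eqref{e:mod}, one of three cases occurs.
\begin{enumerate}
\item $R_1'+R_2'=a_{12}$. Then $H\geq e_{12}$ by \eqref{e:sum}, which suffices.
\item $R_\nu'=R_\nu$ for both $\nu$. Then $H=C_1+C_2$, and the claims are among our assumptions.
\item $R_1'=a_1$ and $R_2'=R_2$, or the same with the indices exchanged. Then $H=C_1+C_2-R_1+a_1\geq e_1\geq e_0$. By \eqref{e:sum}, $R_2'\leq a_{12}-a_1-e_{12}+H\leq a_2-e_2+H$.
\end{enumerate}
So $(R_1,R_2)$ is achievable with one iteration by Theorem \ref{t:conf}.

\subsection{Converse}

We treat both problems together. Take a code satisfying \eqref{e:good} and let $\phi=H(M\vert T^n)$. Put $U=(M_0,J)$ in the first problem and $U=J$ in the second. Write $\mathbf X_1=X^n$ and $\mathbf X_2=Y^n$. The pairs $(M_1,\mathbf X_1)$ and $(M_2,\mathbf X_2)$ are independent given $U$. By the product form, they are also independent given $(U,Z^i)$ for every $i$.

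Let $\tau$ be uniform on $[n]$ and put $Q=(\tau,Z^{\tau-1})$. Then $(Q,U,X_\tau,Y_\tau,T_\tau,Z_\tau)$ has the form required in $\Pi_*$, apart from the cardinalities. We define the numbers $a,e$ from this distribution.

For Eve's terms, the chain rule and the conditional independence give equalities. For nonempty $A\subset\{1,2\}$,
\begin{equation}\label{e:eve}
I(U\wedge Z^n)=ne_0,\qquad I(\mathbf X_A\wedge Z^n\vert U\mathbf X_{A^c})=I(\mathbf X_A\wedge Z^n\vert U)=n(e_A-e_0).
\end{equation}

For Bob's terms, note that he is also less noisy for every power of $W$. This follows from the identity
\[
I(V\wedge T^n)-I(V\wedge Z^n)=\sum_i\bigl(I(V\wedge T_i\vert T^{i-1}Z_{i+1}^n)-I(V\wedge Z_i\vert T^{i-1}Z_{i+1}^n)\bigr).
\]
As in \cite{NW}, we may take $V=T_i$ for the first $i-1$ letters. This shows that replacing $T^{i-1}$ by $Z^{i-1}$ in $H(T_i\vert T^{i-1}U\mathbf X_{A^c})$ or in $H(T_i\vert T^{i-1})$ does not decrease the entropy. Hence
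\begin{equation}\label{e:bob}
I(\mathbf X_A\wedge T^n\vert U\mathbf X_{A^c})\leq na_A,\qquad I(X^nY^n\wedge T^n)\leq na_0.
\end{equation}

Put $H=H(U\vert M)/n$. Secrecy and \eqref{e:eve} imply
\begin{align}
I(M_A\wedge Z^n\vert U\mathbf X_{A^c})&=I(M_A\wedge Z^n\vert U)\notag\\
&\leq I(MU\wedge Z^n)-ne_0\leq\eps+n(H-e_0).\label{e:leak}
\end{align}
In particular $e_0\leq H+\eps/n$. Next,
\[
H(M_A\vert U)\leq I(M_A\wedge T^n\vert U\mathbf X_{A^c})+\phi\leq na_A+\phi.
\]
Bob is less noisy, so $I(\mathbf X_A\wedge T^n\vert U\mathbf X_{A^c}M_A)\geq I(\mathbf X_A\wedge Z^n\vert U\mathbf X_{A^c}M_A)$. Together with \eqref{e:eve} and \eqref{e:bob} this gives
\[
I(M_A\wedge T^n\vert U\mathbf X_{A^c})-I(M_A\wedge Z^n\vert U\mathbf X_{A^c})\leq n(a_A-e_A+e_0).
\]
Adding \eqref{e:leak}, we arrive at
\begin{equation}\label{e:priv}
H(M_A\vert U)\leq n\bigl(a_A-[e_A-H]_+\bigr)+\phi+\eps.
\end{equation}
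In the same way,
\begin{equation}\label{e:tot}
H(M)\leq I(X^nY^n\wedge T^n)-I(X^nY^n\wedge Z^n)+\phi+\eps\leq n(a_0-e_{12})+\phi+\eps.
\end{equation}

In the first problem $H(M_A\vert U)=H(M_A)$ and $H\leq H_C$. So \eqref{e:priv} and \eqref{e:tot} are the bounds of Theorem \ref{t:slcomm}, up to vanishing terms. In the second problem $H(M_A)=\sum_{\nu\in A}I(M_\nu\wedge J)+H(M_A\vert U)$. Inserting \eqref{e:priv} and \eqref{e:budget} gives the bounds of Theorem \ref{t:slconf}, again up to vanishing terms.

It remains to bound the alphabets. For each value of $Q$, Carath\'eodory's theorem reduces $U$ to $\lvert\X\rvert\lvert\Y\rvert+6$ values while preserving the distribution of $(X,Y)$ and the contributions to $a_1,a_2,a_{12},e_0,e_1,e_2$. A second application reduces $Q$ to 9 values while preserving all eight numbers. Since $\Pi_*$ is compact, we can pass to the limit $\eps\to0$, $n\to\infty$. This proves both theorems.

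\section{Proof of Theorem \ref{t:iter}}\label{s:piter}

\subsection{The Channel}

The inputs are
\[
X=(B_1,D,O_1)\in\{0,1\}\times\mathbb F_3\times\mathbb Z_4,\qquad Y=(B_2,O_2)\in\{0,1\}\times\mathbb Z_4.
\]
Let $\Gamma\in\mathbb Z_4$ equal $0,1,2,3$ if $(B_1,B_2)$ equals $(0,0),(1,0),(1,1),(0,1)$, respectively. An input pair is \emph{valid} if $O_1=O_2\in\{\Gamma,\Gamma+1\}$. For a valid pair, Bob receives $T=(B_1,B_2,D)$. Otherwise $T$ is uniform on its 12 values.

Put $N=1$ if $O_1=\Gamma+1$ and $N=0$ otherwise. The channel sets $G=0\in\mathbb F_3$ if $N=1$, and draws $G$ uniformly from $\{1,2\}$ if $N=0$. It also draws an independent uniform $\Theta\in\mathbb F_3$. Eve receives
\[
Z=(\Theta,\,G+\Theta D).
\]

Eve learns nothing about $(B_1,B_2,D)$ if $N$ is independent of these and equals 1 with probability $1/3$. Let $h=\log3-2/3$ be the entropy of such an $N$. Suppose in addition that $\Gamma$ is uniform, and let $O=\Gamma+N$. Given $O=o$, the variable $\Gamma$ then has the distribution $P^*(\cdot\vert o)$ with mass $2/3$ at $o$ and $1/3$ at $o-1$. The probabilities $b_\nu(o)=\PP[B_\nu=1\vert O=o]$ are
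\begin{equation}\label{e:table}
(b_1(o))_{o=0}^3=(0,\tfrac23,1,\tfrac13),\qquad(b_2(o))_{o=0}^3=(\tfrac13,0,\tfrac23,1).
\end{equation}
These four points form the configuration of \cite{AH}. What matters is that both $b_1$ and $b_2$ are injective.

\subsection{Coding}

Let $V_1=(B_1,D)$ and $V_2=B_2$ be uniform, and let $Q,U$ be constant. We identify each $j\in\mathbb Z_4$ with its pair of bits. Say that a protocol is in \emph{state} $j$ if, given the transcript, $B_1$ and $B_2$ are independent and each agrees with the corresponding bit of $j$ with probability $2/3$.

First each Alice announces her bit, flipped with probability $1/3$. This leads to a uniformly distributed state. In state $j$, the speaker is the Alice in whose bit $j$ and $j+1$ differ. If her bit agrees with $j$, she says ``stop'' with probability $3/4$. In all other cases she says ``continue''. Each answer has probability $1/2$. After ``continue'' the state is $j+1$. After ``stop'' both set $O_1=O_2=O:=j$, and the conditional distribution of $\Gamma$ is $P^*(\cdot\vert j)$.

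The outcome $O$ is uniform. So $N=O-\Gamma$ is independent of $(V_1,V_2)$ and equals 1 with probability $1/3$. By \eqref{e:table}, the information of the transcript about $V_\nu$ is $I(B_\nu\wedge O)=1-h/2$.

Let $S$ be the transcript cut off after $r$ states, with an arbitrary outcome if nobody has stopped. This changes the outcome with probability at most $2^{-r}$. We have $I(V_\nu\wedge S)\leq1-h/2$, and as $r\to\infty$,
\[
I(S\wedge Z\vert V_1V_2)\leq H(N)\to h,\qquad I(V_1V_2\wedge Z)\to0,\qquad H(V_1V_2\vert T)\to0.
\]
Take $L_0=I(V_1V_2\wedge Z)$, $L_1=L_2=0$, $R'_\nu=R_\nu$ and $H_\nu=h/2+\delta$. For every $\delta>0$ and large $r$ we get $(\log6-\delta,1-\delta)\in\R(W,1+\delta,1+\delta)$. Scaling and Theorem \ref{t:conf} show that $(\log6,1)\in\C(1,1)$.

\subsection{Converse}

We need two standard facts. The first is Shearer's inequality \cite{MT}. If a random set $E\subset[n]$ is independent of $(A^n,C)$ and contains each index with probability $\rho$, then
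\begin{equation}\label{e:shearer}
H(A_E\vert EC)\geq\rho H(A^n\vert C).
\end{equation}
The second is Marton's inequality \cite{Mar}. Any distribution $\mu$ on an $n$-fold product can be coupled with a product distribution $\pi$ so that the expected Hamming distance is at most $\sqrt{nD(\mu\Vert\pi)}$.

Fix $k$. Suppose that there is a sequence of codes with $k$ iterations and $C_1=C_2=1$ such that $H(M)\geq n\log12-o(n)$ and the error and the leakage vanish. Sequences of length $n$ are written in boldface. We write $\mathbf A\approx\mathbf A'$ if the expected Hamming distance is $o(n)$. By Fano's inequality, this implies $H(\mathbf A\vert\mathbf A')=o(n)$. Put
\[
\mathbf F_1=(\mathbf B_1,\mathbf D),\qquad\mathbf F_2=\mathbf B_2,\qquad\mathbf F=(\mathbf F_1,\mathbf F_2).
\]

\subsubsection{Step 1: The message is equivalent to $\mathbf F$.}
If the $i$-th input pair is invalid with probability $\pi_i$, then $I(M\wedge\mathbf T)\leq\sum_i(1-\pi_i)\log12$. Hence $\sum_i\pi_i=o(n)$ and $\mathbf T\approx\mathbf F$. It follows that
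\begin{equation}\label{e:s1}
H(M\vert\mathbf F)=o(n),\qquad H(\mathbf F)=n\log12-o(n),\qquad H(\mathbf F\vert M)=o(n).
\end{equation}

\subsubsection{Step 2: Secrecy forces independent noise.}
Let $\mathbf\Xi=\mathbf G+\mathbf\Theta\mathbf D$, with the product taken letter by letter, and let $g=H(\mathbf G\vert M\mathbf F)$. Secrecy and \eqref{e:s1} give $I(M\mathbf F\wedge\mathbf\Xi\vert\mathbf\Theta)=o(n)$. Thus $H(\mathbf\Xi\vert\mathbf\Theta)=g+o(n)$.

Let $\mathbf\Theta'$ be an independent copy of $\mathbf\Theta$, and put $\mathbf\Xi'=\mathbf G+\mathbf\Theta'\mathbf D$ and $E=\{i:\Theta_i\neq\Theta_i'\}$. The set $E$ is independent of $(\mathbf\Theta,M,\mathbf F,\mathbf G)$ and contains each index with probability $2/3$. Given $\mathbf\Theta$ and $\mathbf\Theta'$, the pair $(\mathbf\Xi,\mathbf\Xi')$ determines $D_E$. By \eqref{e:shearer} and \eqref{e:s1},
\[
H(\mathbf\Xi\,\mathbf\Xi'\vert\mathbf\Theta\mathbf\Theta')\geq H(D_E\vert E)+g\geq\tfrac23n\log3+g-o(n).
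\]
On the other hand, $\mathbf\Xi'$ agrees with $\mathbf\Xi$ outside $E$. Applying \eqref{e:shearer} to $E^c$, we find
\[
H(\mathbf\Xi\,\mathbf\Xi'\vert\mathbf\Theta\mathbf\Theta')\leq H(\mathbf\Xi'\vert\mathbf\Theta')+H(\mathbf\Xi\vert\Xi_{E^c}\mathbf\Theta E)\leq g+\tfrac23g+o(n).
\]
Therefore $g\geq n\log3-o(n)$.

Marton's inequality, applied conditionally on $(M,\mathbf F)$, now gives a uniform $\tilde{\mathbf G}\approx\mathbf G$ which is independent of $(M,\mathbf F)$. Let $\tilde N_i$ be the indicator of $\tilde G_i=0$, and put $\mathbf O=\mathbf\Gamma+\tilde{\mathbf N}$. Then $\tilde{\mathbf N}$ is i.i.d.\ with mean $1/3$ and independent of $(M,\mathbf F)$. Moreover $\mathbf O\approx\mathbf O_1\approx\mathbf O_2$.

\subsubsection{Step 3: The transcript contains nothing but $\mathbf O$.}
Since $\mathbf O_1$ and $\mathbf O_2$ are independent given $J$, we have $H(\mathbf O_1\vert J)=H(\mathbf O_1\vert J\mathbf O_2)=o(n)$. So $H(\mathbf O\vert J)=o(n)$. Further, $H(\mathbf O)\geq H(\mathbf\Gamma)=2n-o(n)$ and $H(J)\leq2n$. Hence
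\begin{equation}\label{e:s3}
H(J\vert\mathbf O)=o(n).
\end{equation}

\subsubsection{Step 4: Each encoder's bits are fixed by her own message.}
This step rules out that the conference is used to move message parts between the encoders. Put $\Delta_\nu=H(M_\nu\vert\mathbf F_\nu)$. By conditional independence, $H(M_\nu\vert\mathbf F_\nu J)=H(M_\nu\vert\mathbf FJ)=o(n)$. With \eqref{e:s3} this gives
\[
\Delta_\nu\leq I(M_\nu\wedge\mathbf O\vert\mathbf F_\nu)+o(n).
\]
Given $B_{\nu,i}$, the two possible values of $\Gamma_i$ are neighbours in $\mathbb Z_4$. So the two possible distributions of $O_i$ have mass $1/3$ in common. Consequently $\mathbf O$ can be simulated from $\mathbf F_\nu$, an independent set $E$ containing each index independently with probability $2/3$, and the bits $B_{\bar\nu,E}$. By data processing, \eqref{e:shearer} and \eqref{e:s1},
\[
I(M_\nu\wedge\mathbf O\vert\mathbf F_\nu)\leq\tfrac23n-\tfrac23H(\mathbf B_{\bar\nu}\vert\mathbf F_\nu M_\nu)\leq\tfrac23\Delta_\nu+o(n).
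\]
Thus $\Delta_\nu=o(n)$, and
\begin{equation}\label{e:s4}
\sum_\nu H(\mathbf F_\nu\vert M_\nu)=\sum_\nu\bigl(H(\mathbf F_\nu)-H(M_\nu)+\Delta_\nu\bigr)=o(n).
\end{equation}

\subsubsection{Step 5: Backward induction.}
Let $\tau$ be uniform on $[n]$ and put $\G_t=(\tau,J^t,\Gamma^{\tau-1})$ for $0\leq t\leq2k$. We need two estimates. First, by \eqref{e:s3},
\[
nH(\Gamma_\tau\vert\G_tO_\tau)\geq H(\mathbf\Gamma\vert\mathbf OJ)\geq H(\mathbf\Gamma)+nh-H(\mathbf O)-o(n)\geq nh-o(n).
\]
Since $\EE[-\log P^*(\Gamma_\tau\vert O_\tau)]=h$, it follows that
\begin{equation}\label{e:post}
\EE\,D\bigl(P_{\Gamma_\tau\vert\G_tO_\tau}\Vert P^*(\cdot\vert O_\tau)\bigr)=h-H(\Gamma_\tau\vert\G_tO_\tau)\to0.
\end{equation}
Second, let the $t$-th contribution be due to \Al\nu. By the chain rule, \eqref{e:s4} and \eqref{e:step},
\begin{align}
nI(J^t\wedge B_{\bar\nu,\tau}\vert\G_{t-1})&\leq I(J^t\mathbf B_\nu\wedge\mathbf B_{\bar\nu}\vert J^{t-1})\notag\\
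&\leq I(J^tM_\nu\wedge M_{\bar\nu}\vert J^{t-1})+o(n)=o(n).\label{e:still}
\end{align}

We claim that for every $t$, the symbol $O_\tau$ can be guessed from $\G_t$ with vanishing error probability. For $t=2k$ this holds because $O_{1,\tau}$ and $O_{2,\tau}$ are independent given $(\tau,J)$, and both equal $O_\tau$ with probability tending to one.

Assume the claim for $t\geq1$, so that $H(O_\tau\vert\G_t)\to0$. Let the $t$-th contribution be due to \Al\nu, and consider the four random variables
\[
\PP[B_{\bar\nu,\tau}=1\vert\G_{t-1}],\quad\PP[B_{\bar\nu,\tau}=1\vert\G_t],\quad\PP[B_{\bar\nu,\tau}=1\vert\G_tO_\tau],\quad b_{\bar\nu}(O_\tau).
\]
By Pinsker's inequality, the expected distance between consecutive ones tends to zero. This uses \eqref{e:still}, the induction hypothesis and \eqref{e:post}, in that order. Since $b_{\bar\nu}$ is injective, $O_\tau$ can be guessed from the first of the four variables. This proves the claim for $t-1$.

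After $2k$ steps we conclude that $O_\tau$ can be guessed from $(\tau,\Gamma^{\tau-1})$. But $\tilde N_\tau$ is independent of $(\tau,\mathbf\Gamma)$, so every such guess fails with probability at least $1/3$. This contradiction proves Theorem \ref{t:iter}.

\section{Discussion}\label{s:disc}

\subsection{Conferencing and Secret Transmission}

The example of \cite[Section 6.1]{WB} has binary inputs and the outputs
\begin{equation}\label{e:wbex}
T=X+Y+N_1\bmod3,\qquad Z=2X-2Y+N_2,
\end{equation}
where $N_1,N_2$ are independent uniform bits. Without cooperation, the region of \cite{WB} for this channel contains only the origin.

\begin{theorem}\label{t:zero}
\begin{enumerate}
\item For every wiretap MAC, $\C(0)$ contains a triple with $R_0>0$ if and only if it contains one with $R_1+R_2>0$.
\item For the channel \eqref{e:wbex}, $\C(0)$ contains a triple with $R_1>0$ and $R_2>0$.
\item For every integer $q\geq2$ there are wiretap MACs $W_1,W_2$, each with $\C(0)=\{0\}$, such that $W_1\otimes W_2$ achieves $R_1=\frac12\log q$ without cooperation. The channel $W_1$ alone achieves a positive rate whenever $C_1+C_2>0$.
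\end{enumerate}
\end{theorem}

The first two parts rest on the following lemma, which is proved in the appendix. Its idea, that Eve cannot tell who sent what, goes back to the key exchange of Alpern and Schneider \cite{AS}.

\begin{lemma}\label{l:coll}
There is a universal $\delta>0$ with the following property. Let $P_0,P_1$ be distributions on $\X^n$ and $P_0',P_1'$ distributions on $\Y^n$, for any $n$. Let $\beta_{ab}$ and $\zeta_{ab}$ be the distributions of $T^n$ and $Z^n$ under the input $P_a\otimes P_b'$. Assume $\lVert\beta_{00}-\beta_{11}\rVert\geq1$ and $\lVert\zeta_{00}-\zeta_{11}\rVert\leq\delta$. If $\lVert\beta_{01}-\beta_{11}\rVert\geq1/2$, then $\C(0)$ contains a triple with $R_1>0$. If $\lVert\beta_{01}-\beta_{00}\rVert\geq1/2$, then it contains one with $R_2>0$.
\end{lemma}

\begin{proof}[Theorem \ref{t:zero}]
1. Suppose that $R_1>0$ is achievable. Fix a value of $M_0$ with small error and leakage, and let \Al2\ draw $M_2$ privately. Then \Al1\ can send a common message in place of $M_1$. The case $R_2>0$ is symmetric.

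Conversely, suppose that $R_0>0$ is achievable with $H_C=0$. Given $M_0$, the inputs are independent. By Markov's inequality, a good code has two values of $M_0$ for which Bob's error is at most $4\eps$ and Eve's output distribution has divergence at most $4\eps$ from $P_{Z^n}$. Their input distributions satisfy the assumptions of Lemma \ref{l:coll} for small $\eps$, by Pinsker's inequality. One of the two cases of the lemma applies by the triangle inequality.

2. Take $n=1$ and let $P_a$ and $P'_a$ be the point mass at $a$. Then $\zeta_{00}=\zeta_{11}$, and $\beta_{00},\beta_{01},\beta_{11}$ have mutual distance 1. Both cases of Lemma \ref{l:coll} apply, and time-sharing finishes the proof.

3. Let $\X=\Y=\mathbb Z_q$. In $W_1$, Bob receives $(1,X)$ or $(2,Y)$, each with probability $1/2$. Eve receives $(X,Y)$ with probability $1/2$ and an erasure otherwise. Let $E$ be a uniformly random subset of $[n]$. For any code with $H_C=0$,
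\[
I(M_1\wedge T^n\vert M_0)\leq I(M_1\wedge T^n\vert M_0Y^n)=I(M_1\wedge X_E\vert M_0E)=I(M_1\wedge Z^n\vert M_0).
\]
So $R_1=0$. By symmetry $R_2=0$, and by part 1 also $R_0=0$. With cooperation, a uniform $U=X=Y$ has $I(U\wedge T)=\log q$ and $I(U\wedge Z)=\frac12\log q$. Theorem \ref{t:conf} and scaling give a positive rate whenever $C_1+C_2>0$.

In $W_2$, both Bob and Eve receive $X+Y$, so its capacity is zero. Now feed the same independent uniform $X,Y$ into both channels. Bob always recovers $X$. Eve recovers $X$ with probability $1/2$ and otherwise learns nothing about it. Theorem \ref{t:comm} with $V_1=X$ and all other auxiliary variables constant gives $R_1=\frac12\log q$.\qed
\end{proof}

\subsection{Necessity of the Hypotheses in Theorem \ref{t:slcomm}}\label{ss:hyp}

The channel of Remark \ref{r:factor2} with $\theta=1$ has product form. Its capacity for $R_1$ at $H_C=1$ is 1. The formula of Theorem \ref{t:slcomm} gives only $R_1\leq\min\{H(X\vert Q),1-H(X\vert Q)\}\leq1/2$. So the hypothesis that Bob is less noisy cannot be dropped.

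The product form cannot be dropped either, even for degraded channels. Let $X,Y,Z$ take values in $\{\pm1\}$, with $\EE[Z\vert X,Y]=\theta(X+Y)/2$ for a small $\theta>0$, and let $T=(Y,Z)$. For $H_C=0$ the formula gives
\[
R_1\leq a_1-e_1\leq I(X\wedge Y\vert ZUQ).
\]
Here $W_e(z\vert x,y)$ differs from $\frac12(1+\theta zx/2)(1+\theta zy/2)$ by a factor $1+O(\theta^2)$. So the conditional distribution of $(X,Y)$ is within such a factor of a product distribution, and the bound is $O(\theta^4)$.

Now repeat independent uniform signs $V_1,V_2$ over $r$ channel uses. Take $L_0=0$, $L_1=I(V_1\wedge Z^r)$ and $L_2=I(V_2\wedge Z^r\vert V_1)$. Theorem \ref{t:comm} shows that $R_1$ is achievable for
\[
rR_1=I(V_1\wedge V_2\vert Z^r)\geq I(V_1+V_2\wedge Z^r)-1.
\]
The sum $V_1+V_2$ has entropy $3/2$. If $r$ is a large constant multiple of $\theta^{-2}$, then $Z^r$ determines it with small error probability, and the right-hand side is at least $1/4$. So a rate of order $\theta^2$ is achievable.

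\appendix

\section{Proof of Lemma \ref{l:coll}}\label{s:app}

By Hoeffding's inequality there is a universal $r$ such that $r$ independent samples distinguish any two distributions at distance at least $1/2$, with both error probabilities at most $1/(64\cdot65)$. Put $\delta=1/(4r)$.

Use 64 segments, each consisting of $r$ blocks of length $n$. Let $V_1,V_2$ be independent and uniform on $[64]$. \Al1\ draws her blocks independently from $P_1$ in segment $V_1$ and from $P_0$ elsewhere. \Al2\ draws hers from $P_0'$ in segment $V_2$ and from $P_1'$ elsewhere. Let $\mathbf T$ and $\mathbf Z$ be the complete outputs.

If $V_1\neq V_2$, Bob observes $\beta_{11}$ in segment $V_1$, $\beta_{00}$ in segment $V_2$, and $\beta_{01}$ in all other segments. Assume $\lVert\beta_{01}-\beta_{11}\rVert\geq1/2$. Bob tests $\beta_{11}$ against both alternatives in every segment and selects a segment in which it wins both tests. Including the event $V_1=V_2$, he misses $V_1$ with probability at most $1/32$. Fano's inequality gives $H(V_1\vert\mathbf T)<1/2$.

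Now reveal the set $\{V_1,V_2\}$ to Eve. If it has two elements, the two possible orders lead to output distributions at distance at most $2r\delta=1/2$. Her best guess of $V_1$ then fails with probability at least $3/8$. The conditional entropy of a bit is at least twice its minimal error probability. Hence $H(V_1\vert\mathbf Z)\geq\frac{63}{64}\cdot\frac34>1/2$.

Thus $I(V_1\wedge\mathbf T)>I(V_1\wedge\mathbf Z)$. Theorem \ref{t:comm}, with $V_2$ treated as private noise, gives $R_1>0$. If $\lVert\beta_{01}-\beta_{00}\rVert\geq1/2$, Bob locates $V_2$ instead, and the same argument gives $R_2>0$.\qed

\end{document}
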